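# On the Connecting Power of Basic Moves for Contingency Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a three-way table of nonnegative integers can be transformed into another table with the same line sums. The only operation is the *basic move*, which adds and subtracts 1 alternately on the corners of a 2×2×2 subtable. These moves do not suffice on their own. Yoshida and Barnhill conjectured that they do suffice if entries may temporarily equal −1, a relaxation that goes back to Bunea and Besag. We regard the relaxation as a *seed*, in the sense of programmable matter: a resource lent to a blocked system and returned at the end. We first show that no seed of bounded total size works. Our main result is that one unit per cell always works, which proves the conjecture for all $I\times J\times K$ tables. The transformation pipelines exchanges between consecutive layers. It stays at distance less than 2, in every cell, from the segment joining the two tables, so it also applies to tables with cell bounds or structural zeros. Finally, for every hierarchical model on $d\ge3$ variables, we prove that $2^{d-2}-1$ units per cell suffice, regardless of the numbers of levels.

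## 1 Introduction

A *contingency table* records how many individuals fall into each combination of levels of several categorical variables. An exact test compares an observed table with the other tables that share certain sums, called its *margins*. These tables form a *fiber*. Fibers are usually too large to list, so they are explored by a random walk that makes small margin-preserving changes [DS98]. For the test to be valid, the walk must be able to reach the whole fiber.

For two-way tables, changes on 2×2 subtables are enough. Three-way tables with all line sums fixed, the *no-three-way-interaction model*, behave very differently. De Loera and Onn [DO06] proved that any set of moves connecting all their fibers must contain arbitrarily complicated moves as the format grows.

A practical alternative is to keep the simplest moves, let the walk visit tables with entries equal to −1, and discard those tables from the sample. Bunea and Besag [BB00] justified this for $2\times J\times K$ tables. Lee [Le18] and Yoshida and Barnhill [YB22] treated further formats with small dimensions. The latter conjectured that the method works for all $I,J,K$, and the survey [ADP24] discusses the question as open. We know of no earlier proof for general formats. In this paper we give one and extend it to more variables.

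### 1.1 Our Approach

Our approach resembles a plan that Michail, Skretas, and Spirakis [MSS17] developed for programmable matter. In their setting, local movements preserve an evident invariant, but shapes with the same invariant may still be unable to reach each other. A small *seed*, supplied from outside, travels through the system and carries material, after which the invariant is the only obstruction. They also use *pipelining*, in which many transfers are under way at once.

Here the invariant is the collection of margins, and a seed is a nonnegative table added before the transformation and removed after it. Allowing entries equal to −1 is the same as using the all-ones table as a seed. We first show that the seed cannot have bounded total size: some $n\times n\times n$ instances need $\Omega(\sqrt n)$ units (Proposition 1).

We then prove that the all-ones seed is universal (Theorem 1). Cut the table between every two consecutive layers. The initial and target tables determine a matrix that has to be carried across each cut. Within one cut, a borrowed unit can travel along a long cycle and break it into basic moves. Finishing the cuts one after another may overdraw a layer by a large amount, because the layer may have to pass on units that it has not yet received. We therefore pipeline the cuts. All of them advance at proportional speeds, and each stays within one unit of its schedule. A layer lies between only two cuts, and their two errors cannot both be extreme in the harmful direction. Hence no entry falls below −1.

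The same pipeline works for every hierarchical model, with a seed whose entries depend only on the number of variables (Theorem 2). For transformations that follow the straight segment, as ours do, an error exponential in that number is unavoidable (Proposition 2).

Section 1.2 discusses related work, and Section 2 gives the definitions. Section 3 rules out small seeds. Section 4 proves the conjecture. Section 5 treats more variables, and Section 6 lists open questions.

### 1.2 Further Related Work

**Markov Bases and Relaxations.** Diaconis and Sturmfels [DS98] identified the move sets that connect all fibers with the binomial generating sets of a toric ideal. Chen, Dinwoodie, Dobra, and Huber [CDDH05] related negative entries to ideal quotients. Almendra-Hernández, De Loera, and Petrović [ADP24] obtained negative results for general lattice bases and for relaxations confined to certain sets of cells. Our theorem allows −1 in every cell.

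**Latin Squares.** Jacobson and Matthews [JM96] connected all Latin squares of a given order by basic moves, using a single travelling entry equal to −1. That result concerns the fiber in which every line sum is 1. Proposition 1 shows that no bounded number of such entries suffices for general fibers.

**Interchanges and Rounding.** Our two elementary tools are classical. Lemma 1 is Ryser's interchange theorem [Ry57], and Lemma 2 is the matrix rounding lemma [Ba75, CE82]. We include their short proofs. Rounding partial sums in place of entries is also a standard device. Our contribution is to combine these tools along a moving real table, so that successive roundings are joined by basic moves without any further loss.

**Programmable Matter.** The seeds of [MSS17] have a counterpart in the five helper modules that make pivoting squares universally reconfigurable [AAD+19]. We take the terms *seed* and *pipelining* from this line of work, but use none of its theorems.

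## 2 Preliminaries

Write $[n]=\{1,\dots,n\}$. Until Section 5, a *table* is an integer array $x=(x_{ijk})$ indexed by $[I]\times[J]\times[K]$. It is *proper* if all its entries are nonnegative. A *line* is a set of cells obtained by fixing two indices, and the *margins* of $x$ are its sums over all lines. The matrix $x_{\cdot\cdot k}$ is *layer* $k$. Inequalities, minima, maxima, and floors of arrays are taken entrywise.

An *interchange* adds to a matrix a matrix of the form $(e_i-e_{i'})\otimes(e_j-e_{j'})$, where $i\ne i'$, $j\ne j'$, and the $e$'s are unit vectors. A *basic move* adds to a table an array

$$(e_i-e_{i'})\otimes(e_j-e_{j'})\otimes(e_k-e_{k'}),\qquad i\ne i',\ j\ne j',\ k\ne k'.$$

Basic moves are reversible, change eight entries each, and preserve the margins.

For proper tables $u$ and $v$, write $u\rightsquigarrow v$ if some sequence of basic moves leads from $u$ to $v$ through proper tables only. A *seed* is a proper table $s$, and its *size* is the sum of its entries. We say that $u$ *transforms to $v$ with seed $s$* if $u+s\rightsquigarrow v+s$. Equivalently, some sequence of basic moves leads from $u$ to $v$ through tables $x\ge -s$. The all-ones table $\mathbf 1$ is the *unit seed*.

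**Definition 1.** For a real array $x$ and $0\le k\le K$, the $k$th *cut matrix* is

$$G_k(x)=\sum_{k'\le k}x_{\cdot\cdot k'}.$$

Thus $G_0(x)=0$, and layer $k$ equals $G_k(x)-G_{k-1}(x)$.

**Observation 1.** The margins of $x$ determine $G_K(x)$ and the row and column sums of every $G_k(x)$. For $0<k<K$, applying an interchange to $G_k(x)$ while fixing the other cut matrices is a basic move on layers $k$ and $k+1$.

Indeed, adding a matrix to $G_k(x)$ alone adds it to layer $k$ and subtracts it from layer $k+1$.

### 2.1 Problem Definitions

**Unit-Seed-Transformability.** Given proper tables $u$ and $v$ with equal margins, decide whether $u+\mathbf 1\rightsquigarrow v+\mathbf 1$. The conjecture of [YB22] says that the answer is always yes.

**Bounded-Transformability.** Given integer arrays $\ell\le h$ and tables $u,v$ between them with equal margins, determine by how much the bounds must be widened for basic moves to connect $u$ and $v$. A structural zero is a cell in which both bounds are 0.

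## 3 Small Seeds

We begin by showing that equal margins do not guarantee transformability, even with a seed of any fixed size.

**Proposition 1.** *Let $M\ge6$ be a multiple of 3 and let $n=M^2/3$. There are two proper $n\times n\times n$ tables with equal margins such that every seed with which one transforms to the other has size at least $M/36$.*

*Proof.* Triangulate the torus $\mathbb Z_M^2$ by the *up faces* $\{(a,b),(a+1,b),(a,b+1)\}$ and the *down faces* $\{(a+1,b),(a,b+1),(a+1,b+1)\}$. Every edge lies in one face of each kind. Since $M>3$, every triangle of the resulting graph is a face.

Color vertex $(a,b)$ by $a-b \bmod 3$. This is a proper coloring with $n$ vertices of each color. Use the color classes as the three index sets. Faces are then cells, and pairs of differently colored vertices are lines. Let $u$ and $v$ be the indicator tables of the up and down faces. In both tables, a line has sum 1 if it is an edge and sum 0 otherwise.

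Consider a transformation from $u$ to $v$ with a seed of size $\sigma$, and an intermediate table $x$ with the seed subtracted. The negative entries of $x$ have total absolute value at most $\sigma$. Every cell that is not a face lies on a line of sum 0, and every cell lies on three lines. Hence at most $3\sigma$ cells that are not faces have positive entries.

Call an edge *bad* if its line contains a negative entry, or a positive entry in a cell that is not a face. There are at most $3(\sigma+3\sigma)=12\sigma$ bad edges. Let $A$ be the set of faces on which $x$ agrees with $v$. The two faces of any other edge have entries 0 and 1, in some order. So either both belong to $A$ or neither does.

During the transformation, $|A|$ goes from 0 to $2M^2$ in steps of at most 8. Fix a moment at which $M^2\le|A|\le M^2+7$. The faces split into $M$ horizontal strips of $2M$ faces, and also into $M$ vertical strips. Call a strip *mixed* if it meets both $A$ and its complement. In a mixed strip, some two adjacent faces share a bad edge.

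At least $M/2$ horizontal strips meet $A$, and at least $(M^2-7)/(2M)\ge M/3$ meet its complement. If fewer than $M/3$ horizontal strips are mixed, then one lies inside $A$ and another lies outside it. In that case all $M$ vertical strips are mixed. Either way there are at least $M/3$ bad edges, so $12\sigma\ge M/3$. ∎

In particular, the lower bound −1 in the conjecture cannot be replaced by 0.

## 4 The Unit Seed

We first study a single cut and then coordinate all the cuts.

### 4.1 Transport across One Cut

For an integer $I\times J$ matrix $A$, let $\mathrm{Box}(A)$ be the set of matrices $H$ such that every entry of $H-A$ is 0 or 1.

**Lemma 1** (Ryser). *Any two matrices in $\mathrm{Box}(A)$ with equal row and column sums are connected within $\mathrm{Box}(A)$ by at most $IJ/2$ interchanges.*

*Proof.* Subtracting $A$, we may assume that both matrices have entries 0 and 1. Draw an arc from row $i$ to column $j$ if entry $(i,j)$ must be raised, and the opposite arc if it must be lowered. Every vertex has equal in-degree and out-degree, so the arcs split into simple directed cycles.

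Such a cycle asks us to raise $(i_1,j_1),\dots,(i_r,j_r)$ and to lower $(i_2,j_1),(i_3,j_2),\dots,(i_1,j_r)$, where $r\ge2$. We show by induction that $r-1$ interchanges within the box achieve this and leave all other entries with their original values. The case $r=2$ is a single interchange.

For $r\ge3$, the cell $c=(i_1,j_2)$ is not on the cycle. Split the task into two parts:

- the interchange that raises $(i_1,j_1)$ and $(i_2,j_2)$ and lowers $(i_2,j_1)$ and $c$;
- the shorter cycle that raises $c,(i_3,j_3),\dots,(i_r,j_r)$ and lowers $(i_3,j_2),\dots,(i_1,j_r)$.

If the entry at $c$ is 1, perform the interchange first. If it is 0, perform the shorter cycle first. Both parts are then legal, and $c$ recovers its value. The cycles have at most $IJ$ arcs in total, which gives the bound. ∎

The cell $c$ is where a unit is borrowed and then returned. As the induction proceeds, this loan travels along the cycle.

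A *rounding* of a real matrix replaces each entry by its floor or its ceiling. In particular, it leaves integer entries unchanged.

**Lemma 2.** *A real matrix with integer row and column sums has a rounding with the same sums.*

*Proof.* View the nonintegral entries as edges between rows and columns. No vertex has degree 1, so this graph has a cycle unless it has no edges. Add and subtract the same amount alternately along the cycle, increasing the amount until some entry first becomes an integer. The sums are unchanged, and each entry stays between its original floor and ceiling. Repeat until all entries are integers. ∎

### 4.2 Pipelining the Cuts

For tables $u$ and $v$, write $w(t)=(1-t)u+tv$, where $0\le t\le1$.

**Theorem 1.** *Let $u$ and $v$ be $I\times J\times K$ tables with equal margins. There is a sequence of at most $\frac12 IJK\,\|u-v\|_1$ basic moves from $u$ to $v$ in which every table $x$ satisfies $\|x-w(t)\|_\infty<2$ for some $t\in[0,1]$. Consequently,*

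$$\min(u,v)-\mathbf 1\ \le\ x\ \le\ \max(u,v)+\mathbf 1. \tag{1}$$

*In particular, if $u$ and $v$ are proper, then $u+\mathbf 1\rightsquigarrow v+\mathbf 1$.*

*Proof.* Put $G_k(t)=G_k(w(t))$. Each entry of this matrix is an affine function of $t$ with integer values at 0 and 1. By Observation 1, the row and column sums of $G_k(t)$ are integers independent of $t$. The matrices $G_0(t)$ and $G_K(t)$ are constant.

*The schedule.* Let $0=t_0<t_1<\dots<t_m=1$ consist of 0, 1, and all times at which a nonconstant entry of some $G_k(t)$ is an integer. By Lemma 2, choose for each $k$ and $a$ a rounding $R_k^a$ of $G_k(t_a)$ with the same row and column sums. If $R_k^a$ is also a rounding of $G_k(t_{a+1})$, choose $R_k^{a+1}=R_k^a$.

Let $x^a$ be the table whose cut matrices are $R_0^a,\dots,R_K^a$. Roundings leave integers unchanged, so $x^0=u$ and $x^m=v$. It remains to get from $x^a$ to $x^{a+1}$.

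*One phase.* Fix $\tau\in(t_a,t_{a+1})$ and set $A_k=\lfloor G_k(\tau)\rfloor$. No floor changes on this open interval. By continuity, every entry of $G_k(t_a)-A_k$ and of $G_k(t_{a+1})-A_k$ lies in $[0,1]$. Therefore both $R_k^a$ and $R_k^{a+1}$ belong to $\mathrm{Box}(A_k)$.

For $k=1,\dots,K-1$ in turn, use Lemma 1 to change the $k$th cut matrix from $R_k^a$ to $R_k^{a+1}$ within $\mathrm{Box}(A_k)$. By Observation 1, every interchange is a basic move.

*The error.* Let $x$ be any table of this phase, and put $E_k=G_k(x)-G_k(\tau)$. Since $G_k(x)\in\mathrm{Box}(A_k)$, every entry of $E_k$ lies in the half-open interval $(-1,1]$. Layer $k$ of $x-w(\tau)$ equals $E_k-E_{k-1}$. Its entries therefore lie in the open interval $(-2,2)$.

Now $w(\tau)$ lies between the integer arrays $\min(u,v)$ and $\max(u,v)$, and $x$ is integral. This proves (1).

*The number of moves.* The $k$th rounding changes only at times in $(0,1]$ at which a nonconstant entry of $G_k(t)$ is an integer. There are at most $\|G_k(v-u)\|_1\le\|u-v\|_1$ such times. Each costs at most $IJ/2$ moves, and there are fewer than $K$ cuts. ∎

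Every transformation needs at least $\|u-v\|_1/8$ moves. For a fixed format, the length in Theorem 1 is therefore optimal up to a constant factor.

### 4.3 Consequences

Inequality (1) immediately answers Bounded-Transformability.

**Corollary 1.** *Two tables with equal margins that satisfy integer bounds $\ell\le x\le h$ are connected by basic moves through tables satisfying $\ell-\mathbf 1\le x\le h+\mathbf 1$.*

Next we justify the sampling method described in the introduction.

**Corollary 2.** *Let $\pi$ be a positive probability distribution on a fiber. Extend it by arbitrary positive weights to all tables $x\ge-\mathbf 1$ with the same margins. Run the Metropolis chain for these weights from a proper table, proposing uniformly random basic moves. Its successive visits to the fiber form an irreducible Markov chain with stationary distribution $\pi$.*

*Proof.* The enlarged state space is finite. By Theorem 1, the communicating class of the initial table contains the whole fiber. On this class, the stationary distribution is proportional to the weights. A finite irreducible chain observed only on a subset of its states is again irreducible, and its stationary distribution is the original one conditioned on that subset. ∎

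The theorem also has an algebraic form. In the polynomial ring with one variable $z_{ijk}$ per cell, let $\mathcal I$ be the toric ideal. It is generated by the binomials $z^u-z^v$ for proper tables $u,v$ with equal margins. Let $\mathcal J\subseteq\mathcal I$ be generated by the quartic binomials of the basic moves.

**Corollary 3.** *For all $I,J,K$, we have $\mathcal I=\mathcal J:\prod_{i,j,k}z_{ijk}$.*

*Proof.* Telescoping along a transformation $u+\mathbf 1\rightsquigarrow v+\mathbf 1$ gives $z^{\mathbf 1}(z^u-z^v)\in\mathcal J$. The other inclusion holds because $\mathcal I$ is prime and contains no monomial. ∎

## 5 More Variables

In this section, tables are indexed by $[n_1]\times\dots\times[n_d]$, where $d\ge3$. A *hierarchical model* is a nonempty family of subsets of $[d]$, called *faces*, that is closed under taking subsets. For each face $F$, the model fixes the *$F$-margin*, obtained by summing over all variables outside $F$.

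For a set $T\subseteq[d]$ that is not a face, a *$T$-move* adds a tensor product of $d$ vectors. The $l$th vector is a difference of two distinct unit vectors if $l\in T$, and a unit vector otherwise. Every face misses some element of $T$, so a $T$-move preserves all margins of the model. The move is *basic* if $T$ is a minimal non-face. When $d=3$ and all proper subsets are faces, this agrees with Section 2.

**Theorem 2.** *Let $u$ and $v$ have equal margins in a hierarchical model on $d\ge3$ variables. There is a sequence of basic moves from $u$ to $v$ in which every table $x$ satisfies $\|x-w(t)\|_\infty<2^{d-2}$ for some $t\in[0,1]$. In particular, if $u$ and $v$ are proper, then $u$ transforms to $v$ with seed $(2^{d-2}-1)\mathbf 1$.*

*Proof.* Every $T$-move is a sum of basic moves with disjoint supports: choose a minimal non-face inside $T$ and expand the remaining differences. While these basic moves are performed, every entry has either its old value or its new one. We may therefore use all $T$-moves.

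*Cut matrices.* For $\kappa=(\kappa_3,\dots,\kappa_d)\in[n_3]\times\dots\times[n_d]$, define the $n_1\times n_2$ matrix

$$G_\kappa(x)=\sum_{\kappa'\le\kappa}x_{\cdot\cdot\kappa'}.$$

Set $G_\kappa(x)=0$ if some coordinate of $\kappa$ is 0. By inclusion and exclusion,

$$x_{\cdot\cdot\kappa}=\sum_{S\subseteq\{3,\dots,d\}}(-1)^{|S|}\,G_{\kappa-\chi_S}(x), \tag{2}$$

where $\chi_S$ is the indicator vector of $S$.

Fix $\kappa$ and let $T=\{l\ge3:\kappa_l<n_l\}$. Adding a matrix $B$ to $G_\kappa(x)$ alone adds to $x$ the tensor product of $B$ with the vectors $e_{\kappa_l}-e_{\kappa_l+1}$ for $l\in T$ and $e_{n_l}$ for the other $l\ge3$. Write $T_1=T\cup\{1\}$, $T_2=T\cup\{2\}$, and $T_{12}=T\cup\{1,2\}$. Exactly one row of the following table applies.

| Case | Quantities of $G_\kappa$ fixed by the margins | Steps on $G_\kappa$ that are moves |
|---|---|---|
| (a) $T$ is not a face | none needed | change one entry by 1 |
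| (b) $T$ is a face, $T_1$ and $T_2$ are not | total sum | shift a unit within a row or a column |
| (c) $T_1$ is a face, $T_2$ is not | row sums | shift a unit within a row |
| (d) $T_2$ is a face, $T_1$ is not | column sums | shift a unit within a column |
| (e) $T_1$ and $T_2$ are faces, $T_{12}$ is not | row and column sums | interchange |
| (f) $T_{12}$ is a face | all entries | none needed |

In each case, two properties hold.

1. *A real matrix whose listed quantities are integers has a rounding with the same quantities.* In case (e), this is Lemma 2. In cases (b)–(d), round up the required number of nonintegral entries in the matrix, in each row, or in each column. Cases (a) and (f) are immediate.

2. *Two matrices of one box with equal listed quantities are connected within that box by the listed steps.* In case (e), this is Lemma 1. Cases (a), (c), (d), and (f) are immediate. In case (b), it suffices to shift a unit from $(i,j)$ to $(i',j')$ when $i\ne i'$ and $j\ne j'$. Use $(i,j')$ as an intermediate cell. If it has its lower value, fill it from $(i,j)$ and then pass the unit on to $(i',j')$. Otherwise, perform these two shifts in the opposite order.

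*The pipeline.* Build the schedule from the proof of Theorem 1 for the matrices $G_\kappa(w(t))$, using these two properties in place of Lemmas 2 and 1. Throughout a phase with interior time $\tau$, every entry of $G_\kappa(x)-G_\kappa(w(\tau))$ lies in $(-1,1]$.

The sum (2) has $2^{d-3}$ terms of each sign. Pair each positive term with a negative one. Each pair contributes an error in $(-2,2)$, so $\|x-w(\tau)\|_\infty<2^{d-2}$. The claim about the seed follows by integrality. ∎

**Corollary 4.** *Suppose that all proper subsets of $[d]$ are faces and that $n_4=\dots=n_d=2$. Then the unit seed suffices.*

*Proof.* If $\kappa_l=2$ for some $l\ge4$, then $G_\kappa$ is in case (f) and carries no error. So at most two terms of (2) carry an error, and if there are two, they have opposite signs. The total error is less than 2 in absolute value. ∎

Finally, we show that the distance bound in Theorem 2 must grow exponentially with $d$.

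**Proposition 2.** *Consider $3\times\dots\times3$ tables with $d$ variables and all line sums fixed. There are proper tables $u,v$ with equal margins such that every sequence of basic moves from $u$ to $v$ contains a table at $\ell_\infty$-distance $\Omega((4/3)^{d/4})$ from the segment joining them.*

*Proof.* Let $L$ be the lattice of tables whose line sums are zero. Taking partial sums in all variables shows that the $d$-fold tensor products of $(1,-1,0)$ and $(0,1,-1)$ form a basis of $L$. The rank is $r=2^d$. The Gram matrix is the $d$th tensor power of $\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$, so the covolume is $3^{dr/4}$.

A Euclidean ball of radius $R$ in dimension $r$ has volume at most $(2\pi e/r)^{r/2}R^r$. Hence the Euclidean covering radius of $L$ is at least $3^{d/4}\sqrt{r/(2\pi e)}$. There are $3^d$ cells, and $\sqrt{2\pi e}<5$. It follows that some rational point $y$ in the span of $L$ has $\ell_\infty$-distance greater than $\frac15(4/3)^{d/4}$ from $L$.

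Choose a positive integer $N$ with $Ny\in L$, and write $Ny=v-u$ with $u$ and $v$ proper. Then $w(1/N)=u+y$. Suppose that $u=x^0,\dots,x^m=v$ is a sequence of basic moves with $\|x^a-w(t_a)\|_\infty\le\rho$ for all $a$, where $t_0=0$ and $t_m=1$.

Some index $a$ satisfies $t_a\le1/N\le t_{a+1}$. A move changes each entry by at most 1, so $\|w(t_a)-w(t_{a+1})\|_\infty\le2\rho+1$. Therefore $\|x^a-u-y\|_\infty\le3\rho+1$. Since $x^a-u\in L$, we obtain $3\rho+1>\frac15(4/3)^{d/4}$. ∎

## 6 Conclusions and Further Research

For three-way tables, one borrowed unit per cell makes the margins the only obstruction to transformation by basic moves. Several questions remain.

For $d\ge4$, we have not determined the least $q$ for which the seed $q\mathbf 1$ always suffices. Theorem 2 gives $q\le2^{d-2}-1$. Proposition 2 limits only transformations that stay near the segment, so it does not give a lower bound on $q$.

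The least total size of a seed is also unknown. For $n\times n\times n$ tables, our worst-case bounds are $\Omega(\sqrt n)$ and $n^3$. It would be interesting to know whether a constant number of units on each line is enough.

Finally, Corollary 2 establishes that the sampler is correct, but gives no bound on its speed. Natural next steps are to find conditions on the margins under which the relaxed chain mixes rapidly, and weights under which it returns to proper tables often.

## References

[AAD+19] H. A. Akitaya, E. M. Arkin, M. Damian, E. D. Demaine, V. Dujmović, R. Flatland, M. Korman, B. Palop, I. Parada, A. van Renssen, and V. Sacristán. Universal reconfiguration of facet-connected modular robots by pivots: The $O(1)$ musketeers. arXiv:1908.07880, 2019.

[ADP24] F. Almendra-Hernández, J. A. De Loera, and S. Petrović. Markov bases: A 25 year update. *Journal of the American Statistical Association*, 2024.

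[Ba75] Z. Baranyai. On the factorization of the complete uniform hypergraph. In *Infinite and Finite Sets*, North-Holland, 1975.

[BB00] F. Bunea and J. Besag. MCMC in $I\times J\times K$ contingency tables. *Fields Institute Communications* 26, 2000.

[CDDH05] Y. Chen, I. Dinwoodie, A. Dobra, and M. Huber. Lattice points, contingency tables, and sampling. *Contemporary Mathematics* 374, 2005.

[CE82] L. H. Cox and L. R. Ernst. Controlled rounding. *INFOR* 20, 1982.

[DO06] J. A. De Loera and S. Onn. Markov bases of three-way tables are arbitrarily complicated. *Journal of Symbolic Computation* 41, 2006.

[DS98] P. Diaconis and B. Sturmfels. Algebraic algorithms for sampling from conditional distributions. *Annals of Statistics* 26, 1998.

[JM96] M. T. Jacobson and P. Matthews. Generating uniformly distributed random Latin squares. *Journal of Combinatorial Designs* 4, 1996.

[Le18] S. Lee. *Markov chain Monte Carlo and exact conditional tests with three-way contingency tables*. Thesis, Naval Postgraduate School, 2018.

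[MSS17] O. Michail, G. Skretas, and P. G. Spirakis. On the transformation capability of feasible mechanisms for programmable matter. arXiv:1703.04381, 2017.

[Ry57] H. J. Ryser. Combinatorial properties of matrices of zeros and ones. *Canadian Journal of Mathematics* 9, 1957.

[YB22] R. Yoshida and D. Barnhill. Connecting tables with allowing negative cell counts. Preprint, 2022.
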